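\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcD}{\mathcal D}
\newcommand{\mcM}{\mathcal M}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\CZ}{\mathrm{CZ}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Holomorphic planes and the Brieskorn manifolds $\Sigma(2\ell,2,2,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Uebele's theorem that the contact structure of the Brieskorn manifold $\Sigma(2\ell,2,2,2)$ determines $\ell$. The holomorphic planes asymptotic to the shortest Reeb orbit sweep out two $3$-spheres, which generate a subgroup of index $\ell$ in $\pi_3$. We show that contactomorphisms respect this subgroup. The argument uses no Floer homology, no filling and no gluing theorem.
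\end{abstract}

\section{Introduction}

The Brieskorn manifolds
\[
 \Sigma(2\ell,2,2,2)=\{z\in\CC^4 \mid z_0^{2\ell}+z_1^2+z_2^2+z_3^2=0,\ \|z\|=1\},\qquad \ell\geq 1,
\]
are all diffeomorphic to $S^2\times S^3$, and their canonical contact structures are hard to tell apart. In particular, they have the same contact homology \cite{vanKoert}. Whether they are contactomorphic was asked in \cite{KvK} and settled by the main theorem of \cite{Uebele}:

\begin{thm}[Uebele]\label{main_thm}
If $\Sigma(2\ell,2,2,2)$ and $\Sigma(2k,2,2,2)$, $k,\ell\geq1$, are contactomorphic, then $k=\ell$. In particular, $S^2\times S^3$ carries infinitely many non-isomorphic contact structures.
\end{thm}

We know of two earlier proofs. Uebele computes the positive symplectic homology of a filling with $\ZZ_2$-coefficients. This involves comparing two Morse--Bott complexes, proving transversality for almost complex structures with a symmetry, and stretching the neck to show that the filling does not matter. Evans and Lekili \cite{EL} compute symplectic cohomology over $\CC$ by homological mirror symmetry and obtain a contact invariant from its Gerstenhaber bracket. Their method covers many more singularities, see also \cite{APZ}.

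In this text, we recover $\ell$ as a Hopf invariant. Write the singularity as $xy=z^2-w^{2\ell}$ and denote its link by $\Sigma_\ell$. The equation $y=0$ cuts out two $3$-spheres in $\Sigma_\ell$. Let $G_\ell\subset\pi_3(\Sigma_\ell)$ be the subgroup they generate. An elementary computation gives $\pi_3(\Sigma_\ell)/G_\ell\cong\ZZ_\ell$, so the theorem reduces to the following statement.

\begin{prop}\label{main_prop}
Every coorientation-preserving contactomorphism $\phi\colon\Sigma_\ell\to\Sigma_k$ satisfies $\phi_*G_\ell\subset G_k$.
\end{prop}

The reason is that each of the two spheres is swept out by a circle of holomorphic planes. In the cobordism defined by $\phi$, these planes move in a two-dimensional moduli space. Loops near the other ends of this surface sweep out elements of $G_k$, by an application of Rouch\'e's theorem. The analytic input consists of three general facts: generic transversality for somewhere injective curves, orientability and SFT compactness. No curves are counted or glued. We do not recover the computation of symplectic homology in \cite{Uebele}, and we do not discuss the independent second part of that paper, on contact structures on spheres.

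Several ingredients have a history. Our contact form is the perturbation introduced by Ustilovsky \cite{Ustil}, which is also used in \cite{Uebele}. The idea of measuring a loop of holomorphic curves by a Hopf invariant goes back to McDuff \cite{McDuff87}, who used it to distinguish symplectic forms on closed manifolds. Following an explicit family of curves into an unknown region is the method of the Eliashberg--Floer--McDuff theorem \cite{McDuff91}. Ghiggini, Niederkr\"uger and Wendl \cite{GNW} applied it to $3$-spheres in contact $5$-manifolds, showing that certain belt spheres are null-homotopic in aspherical fillings.

Section~\ref{sec_Brieskorn} contains the computations of $\pi_3(\Sigma_\ell)/G_\ell$ and of the Reeb orbits. Proposition~\ref{main_prop} and Theorem~\ref{main_thm} are proven in Section~\ref{sec_planes}.

\section{The manifolds $\Sigma(2\ell,2,2,2)$}\label{sec_Brieskorn}

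\subsection{Basic definitions}

In the coordinates $x=z_2+iz_3$, $y=z_2-iz_3$, $z=iz_1$, $w=z_0$, the Brieskorn variety becomes
\[
 V_\ell=\{(x,y,z,w)\in\CC^4\mid xy=(z-w^\ell)(z+w^\ell)\}.
\]
We put $X_\ell=V_\ell\setminus\{0\}$ and $\Sigma_\ell=V_\ell\cap S^7$, where $S^7$ is the unit sphere of the new coordinates. The standard Liouville form $\theta$ of these coordinates defines the contact structure $\xi$ of complex tangencies on $\Sigma_\ell$.

Let us recall why this agrees with the convention of \cite{Uebele}. Let $a=(2\ell,2,2,2)$, and for $b\in\RR_{>0}^4$ set
\[
 \theta_b=\frac i2\sum_j b_j(z_j\,d\bar z_j-\bar z_j\,dz_j),\qquad H_b=\sum_j\frac{b_j}{a_j}|z_j|^2 .
\]
The vector field $Y=(iz_j/a_j)_j$ is tangent to $X_\ell$, preserves $\theta_b$ and satisfies $\theta_b(Y)=H_b$. Hence the Liouville field $Z_b$ of $(X_\ell,\theta_b)$ satisfies $dH_b(Z_b)=H_b$. So $\theta_b$ is a contact form on $X_\ell\cap\{H_b=1\}$, and by Gray's theorem the resulting contact manifold does not depend on $b$. For $b=a$, it is the one in \cite{Uebele}. For $b=(1,1,2,2)$, we have $\theta_b=\theta$, and $Z_b$ is a positive multiple of the gradient of the norm. Its flow then identifies $X_\ell\cap\{H_b=1\}$ with $(\Sigma_\ell,\xi)$.

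\subsection{Topology}

The manifold $X_\ell$ deformation retracts to $\Sigma_\ell$, and we identify their homotopy groups. Consider the two maps
\[
 p_\pm\colon X_\ell\to\CP^1,\qquad p_\pm=[x:z\mp w^\ell]=[z\pm w^\ell:y],
\]
familiar from the small resolutions of $V_\ell$ \cite{Reid}. At each point, at least one of the two expressions is defined. Both maps are fiber bundles with fiber $\CC^2\setminus\{0\}\simeq S^3$. Indeed, $(x,w)$ are coordinates on the fiber over $[1:t]$, and $(y,w)$ are coordinates on the fiber over $[t:1]$.

It follows that $\Sigma_\ell$ is simply-connected with $H_2(\Sigma_\ell)\cong\ZZ$. It is also spin, since its normal bundle in $S^7$ is trivial. Closed simply-connected spin $5$-manifolds are classified by $H_2$ \cite{Smale}, so $\Sigma_\ell\cong S^2\times S^3$.

We will need the fibers
\[
 F_\pm=p_\pm^{-1}([1:0])=\{y=0,\ z=\pm w^\ell\},\qquad E_\pm=p_\pm^{-1}([0:1])=\{x=0,\ z=\mp w^\ell\}.
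\]
Let $\sigma_\pm\in\pi_3(\Sigma_\ell)$ be the class of the $3$-sphere $F_\pm\cap\Sigma_\ell$, with either orientation, and let $G_\ell$ be the subgroup generated by $\sigma_+$ and $\sigma_-$. By the homotopy exact sequence,
\begin{equation}\label{eq_kernel}
 (p_\pm)_*\colon\pi_3(\Sigma_\ell)\to\pi_3(\CP^1)\cong\ZZ\quad\text{is onto, with kernel generated by }\sigma_\pm .
\end{equation}

\begin{lem}\label{lem_index}
$\pi_3(\Sigma_\ell)/G_\ell\cong\ZZ_\ell$.
\end{lem}

\begin{proof}
By \eqref{eq_kernel}, this group is the quotient of $\pi_3(\CP^1)$ by $(p_+)_*\sigma_-$. The restriction of $p_+$ to $F_-$ is $(x,w)\mapsto[x:-2w^\ell]$. This is a self-map of $\CC^2\setminus\{0\}$ of degree $\ell$, followed by the Hopf map. So it represents $\ell$ times a generator.
\end{proof}

\subsection{Reeb orbits}

Fix an irrational $\epsilon\in(0,1)$ and let $\tau\in\CC$ act on $V_\ell$ by
\[
 \rho_\tau(x,y,z,w)=\big(e^{(1+\epsilon)\tau}x,\ e^{(1-\epsilon)\tau}y,\ e^{\tau}z,\ e^{\tau/\ell}w\big).
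\]
Note that $x$ has strictly the largest weight. The generator $R$ of $\rho_{it}$ preserves $\theta$, so it is the Reeb field of the contact form $\alpha_\ell=\theta/\theta(R)$ on $\Sigma_\ell$. We identify $\RR\times\Sigma_\ell$ with $X_\ell$ via $(r,q)\mapsto\rho_r(q)$ and write $\pr\colon X_\ell\to\Sigma_\ell$ for the projection. The complex structure $i$ of $X_\ell$ is $\RR$-invariant, maps $\partial_r$ to $R$ and restricts to a $d\alpha_\ell$-compatible structure on $\xi$. Thus $(X_\ell,i)$ is the symplectization of $(\Sigma_\ell,\alpha_\ell)$ with a cylindrical complex structure.

Denote by $\gamma_\ell$ the simple Reeb orbit in the $x$-axis.

\begin{lem}\label{lem_orbits}
We have $c_1(\xi)=0$, and all closed Reeb orbits of $\alpha_\ell$ are non-degenerate. The orbit $\gamma_\ell$ has Conley--Zehnder index $2$. Every other closed orbit, including multiple covers, has larger period and index at least $4$.
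\end{lem}

\begin{proof}
The holomorphic volume form
\[
 \Omega=\frac{dx\wedge dz\wedge dw}{x}=-\frac{dy\wedge dz\wedge dw}{y}=\frac{dx\wedge dy\wedge dw}{2z}
\]
on $X_\ell$ shows that $c_1(\xi)=0$. Indices can be computed in any complex frame $(e_1,e_2)$ of $\xi$ for which $\Omega(\partial_r,e_1,e_2)$ is constant along the orbit. As $\epsilon$ is irrational, a closed orbit lies in the $x$-axis, in the $y$-axis or in $\{x=y=0\}$. Write its period as $2\pi T$.

In the first two cases, $T=N/(1\pm\epsilon)$ with $N\in\NN=\{1,2,\ldots\}$. In the frame $(\partial_z,\partial_w)$, the linearized flow is $\operatorname{diag}(e^{it},e^{it/\ell})$. So the orbit is non-degenerate and
\[
 \mu_\CZ=2\lfloor T\rfloor+2\lfloor T/\ell\rfloor+2.
\]
In the third case, $T\in\ell\NN$. In the frame $(\frac zw\partial_x,\partial_y)$, the linearized flow is $\operatorname{diag}(e^{i(\epsilon+1/\ell)t},e^{i(1-\epsilon)t})$. So the orbit is non-degenerate and $\mu_\CZ=2T+2T/\ell$. The lemma follows, as $\gamma_\ell$ is the only orbit with $T<1$.
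\end{proof}

\section{Holomorphic planes}\label{sec_planes}

\subsection{The cobordism}

Let $\phi\colon\Sigma_\ell\to\Sigma_k$ be a contactomorphism with $\phi^*\alpha_k=e^f\alpha_\ell$. The map
\[
 \Phi\colon X_\ell\to X_k,\qquad \Phi(r,q)=(r-f(q),\phi(q))
\]
pulls back $e^r\alpha_k$ to $e^r\alpha_\ell$ and extends to a homeomorphism $V_\ell\to V_k$. Choose a $d(e^r\alpha_\ell)$-compatible almost complex structure $J$ on $X_\ell$ with
\[
 J=i\quad\text{on }\{r\geq1\},\qquad J=\Phi^*i\quad\text{on }\{r\leq0\}.
\]
Then $(X_\ell,J)$ is a completed exact cobordism, with $\alpha_\ell$ at the positive end and $\alpha_k$ at the negative end.

We consider connected finite energy $J$-holomorphic curves of genus zero with exactly one positive puncture, asymptotic to $\gamma_\ell$. They are somewhere injective because $\gamma_\ell$ is simple. We use the following standard facts about them, for which \cite{Wendl} is a general reference.

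\begin{itemize}
\item[(A)] \emph{Transversality} (\cite{Dragnev}, \cite[Lecture~7]{Wendl}). For a generic choice of $J$ on $\{0<r<1\}$, which we fix, all such curves meeting this region are Fredholm regular. Near a regular curve, the moduli space of unparametrized curves is a manifold whose dimension is the index. Since $\dim X_\ell=6$ and $c_1=0$, a curve with negative ends $\beta_1,\ldots,\beta_m$ has index $\mu_\CZ(\gamma_\ell)-\sum_j\mu_\CZ(\beta_j)$.

\item[(B)] \emph{Orientability} \cite{BM}. A moduli space of regular planes asymptotic to a simple non-degenerate orbit is orientable.

\item[(C)] \emph{Compactness} \cite{BEHWZ}. A sequence of such curves with fixed asymptotic orbits has a subsequence converging to a stable building of genus zero with the same ends. It has upper levels in $(X_\ell,i)$, a possibly empty main level in $(X_\ell,J)$ and lower levels in $(X_k,i)$. If the main level is empty, the curves escape to $r=+\infty$. If there is no upper level and the main level is a connected curve without nodes, then suitable conformal parametrizations converge to it uniformly as maps $S^2\to X_\ell\cup\{r=\pm\infty\}$. Here each end of $X_\ell$ is compactified by one point, so the lower levels are collapsed.
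\end{itemize}

Let $\mcM$ be the moduli space of $J$-holomorphic planes asymptotic to $\gamma_\ell$. Let $\mcC$ be the moduli space of $J$-holomorphic cylinders with positive end $\gamma_\ell$ and negative end $\gamma_k$.

These curves have preferred parametrizations. Put the positive puncture at $\zeta=\infty$. Near it, the components $x,y,z,w$ of the curve are holomorphic functions of $\zeta$. Convergence to $\gamma_\ell$ implies that $x$ winds once around $0$ and that $e^{(1+\epsilon)r}=O(|\zeta|)$. Since $x$ has the largest weight,
\begin{equation}\label{eq_growth}
 x=O(|\zeta|),\qquad y,z,w=o(|\zeta|).
\end{equation}
Hence $x$ has a simple pole at $\infty$, while $y,z,w$ extend holomorphically over $\infty$. After a unique affine reparametrization, $x=\zeta+O(1/\zeta)$.

We always use this parametrization, and we extend cylinders over their negative puncture by the value $0\in V_\ell$. Then $\mcM\cup\mcC$ is a set of continuous maps $\CC\to V_\ell\subset\CC^4$, with the metric
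\[
 d(u,u')=\sup_{\zeta\in\CC}\|u(\zeta)-u'(\zeta)\|<\infty .
\]
The uniform convergence in (C) implies convergence with respect to $d$. Indeed, the curves eventually map a fixed neighborhood of $\infty$ to $\{r>1\}$. There, $x/\zeta$ converges uniformly by the maximum principle, so the normalizing affine maps converge. After normalizing, the maximum principle applies to $(x-\zeta,y,z,w)$. In particular, $d$ is continuous on $\mcM$.

\subsection{Standard planes}

\begin{lem}\label{lem_standard}
The planes in $(X_\ell,i)$ asymptotic to $\gamma_\ell$ are exactly
\[
 P^\pm_\lambda(\zeta)=(\zeta,\,0,\,\pm\lambda^\ell,\,\lambda),\qquad\lambda\in\CC\setminus\{0\}.
\]
All of them are Fredholm regular.
\end{lem}

\begin{proof}
These maps are planes asymptotic to $\gamma_\ell$. Conversely, for any such plane, \eqref{eq_growth} and Liouville's theorem show that $y,z,w$ are constant and that $x=\zeta$ after normalization. The equation $\zeta y=z^2-w^{2\ell}$ gives $y=0$ and $z=\pm w^\ell$. Moreover, $w\neq0$ because the plane avoids the origin.

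The linearized Cauchy--Riemann operator of a parametrized plane has index $2+\dim_\RR\operatorname{Aut}(\CC)=6$. An element $(\dot x,\dot y,\dot z,\dot w)$ of its kernel is holomorphic and bounded in an $\RR$-invariant metric, so it also satisfies \eqref{eq_growth}. Thus $\dot x$ is affine and $\dot y,\dot z,\dot w$ are constant. The linearized equation
\[
 \zeta\dot y=2z\dot z-2\ell w^{2\ell-1}\dot w
\]
gives $\dot y=0$ and determines $\dot z$ from $\dot w$. So the kernel has real dimension at most $6$, and the operator is onto.
\end{proof}

A plane in $\mcM$ either meets $\{0<r<1\}$, or it lies in $\{r\geq1\}$ and is one of the $P_\lambda^\pm$. In both cases it is regular. By (A) and (B), $\mcM$ is an orientable surface.

The planes contained in $\{r>1\}$ form an open subset of $\mcM$. It consists of planes $P^\pm_\lambda$ and includes all those with $|\lambda|>e^{1/\ell}$. Therefore
\[
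 \mcM'=\mcM\setminus\{P^\pm_\lambda\mid|\lambda|>3\}
\]
is an orientable surface whose boundary consists of the two circles $\Gamma_\pm=\{P_\lambda^\pm\mid|\lambda|=3\}$.

\subsection{Compactness}

\begin{lem}\label{lem_compact}
The set $\mcC$ is finite. Every sequence in $\mcM'$ has a subsequence which either converges in $\mcM'$ or converges with respect to $d$ to an element of $\mcC$.
\end{lem}

\begin{proof}
Consider the limit building of a sequence in $\mcM'$ or in $\mcC$. By exactness, each non-constant component has a positive puncture. Following these punctures upwards connects it to the component carrying the positive end of the building. As the genus is zero, there can be no further connections. Hence there are no nodes or constant components, and every component has exactly one positive puncture.

The orbits $\gamma_\ell$ and $\gamma_k$ have minimal period. By Stokes' theorem, a curve in either symplectization whose only positive end is this orbit must be a plane or a trivial cylinder. So if there is an upper level, the whole building is one plane in $(X_\ell,i)$. Then the sequence escapes to $r=+\infty$ and eventually consists of planes $P_\lambda^\pm$ with $|\lambda|\to\infty$, which is impossible in $\mcM'$.

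Thus there is no upper level, and the main level is a connected curve $c$ with positive end $\gamma_\ell$. If $c$ is a plane, the sequence converges in $\mcM'$. Otherwise, $c$ crosses $\{0<r<1\}$ and is regular, so its negative ends satisfy
\[
 2-\sum_j\mu_\CZ(\beta_j)\geq0 .
\]
By Lemma~\ref{lem_orbits}, there is just one negative end, at $\gamma_k$. Hence $c\in\mcC$.

For a sequence in $\mcC$, there is no lower level either, since it would be a plane and the building has a negative end. So $\mcC$ is compact. By (A), it is a manifold of dimension zero.
\end{proof}

\subsection{Loops of planes}

Let $\overline\CC$ be the closed disc obtained by adding a circle at infinity to $\CC$. Let $\mcD$ be the space of continuous maps $\overline\CC\to\Sigma_\ell$ that send the boundary point in direction $e^{i\vartheta}$ to $(e^{i\vartheta},0,0,0)$. For $u\in\mcM$, the map $\pr\circ u$ extends to an element $\bar u\in\mcD$. Since $\rho_{-r}$ is a contraction for $r>0$, the projection $\pr$ is uniformly continuous outside any neighborhood of $0\in V_\ell$. So $\bar u$ depends continuously on $u$.

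A loop $(v_t)_{t\in S^1}$ in $\mcD$ is a map $S^1\times\overline\CC\to\Sigma_\ell$ which is constant on the circles $S^1\times\{\zeta\}$, $\zeta\in\partial\overline\CC$. Collapsing each of these circles turns the solid torus into $S^3$, so the loop \emph{sweeps out} a class in $\pi_3(\Sigma_\ell)$. Concatenation of loops corresponds to addition of classes. In fact, on each component of $\mcD\simeq\Omega^2\Sigma_\ell$, this construction is the usual isomorphism $\pi_1(\Omega^2\Sigma_\ell)\cong\pi_3(\Sigma_\ell)$. We obtain a homomorphism
\[
 s\colon H_1(\mcM;\ZZ)\to\pi_3(\Sigma_\ell).
\]

\begin{lem}\label{lem_top}
Up to sign, $s[\Gamma_+]=\sigma_+$ and $s[\Gamma_-]=\sigma_-$. The circles $\Gamma_+$ and $\Gamma_-$ lie in different components of $\mcM$.
\end{lem}

\begin{proof}
The planes in $\Gamma_\pm$ foliate $F_\pm\cap\{|w|=3\}$, which $\pr$ maps bijectively to $(F_\pm\cap\Sigma_\ell)\setminus\gamma_\ell$. So the map swept out by $\Gamma_\pm$ is a homeomorphism from $S^3$ onto $F_\pm\cap\Sigma_\ell$.

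For $v\in\mcD$, the map $p_+\circ v$ sends $\partial\overline\CC$ to the point $[1:0]$. Hence it has a degree, which is locally constant in $v$. For $P^+_\lambda$, this map is constant. For $P_\lambda^-$, it has the form $\zeta\mapsto[h(\zeta)\zeta:-2\lambda^\ell]$ with $h>0$, so its degree is one.
\end{proof}

The next lemma takes the place of a gluing theorem.

\begin{lem}\label{lem_bottom}
For each $c\in\mcC$, there is a $\delta>0$ such that every loop $\Gamma=(u_t)_{t\in S^1}$ in $\{u\in\mcM\mid d(u,c)<\delta\}$ satisfies $\phi_*s[\Gamma]\in G_k$.
\end{lem}

\begin{proof}
In this proof, $x,y,z,w$, $p_\pm$ and $E_\pm$ refer to $V_k$. Let $\zeta_0$ be the negative puncture of $c$. Near $\zeta_0$, the map $\Phi\circ c$ is holomorphic, by Riemann's removable singularity theorem. Since it is asymptotic to $\gamma_k$, its $x$-component has a simple zero at $\zeta_0$. Choose a closed disc $D$ centered at $\zeta_0$ which contains no other zero of this component and satisfies $c(D\setminus\{\zeta_0\})\subset\{r<0\}$.

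For small $\delta$, the maps $\Phi\circ u_t\colon D\to X_k$ are holomorphic. By Rouch\'e's theorem, their $x$-component has exactly one zero in $D$, and this zero is simple. There, at least one factor on the right of
\[
 xy=(z-w^k)(z+w^k)
\]
vanishes. If both did, $xy$ would vanish to second order, and so $y$ would vanish too. Then the disc would pass through the origin, which is not in $X_k$. Hence each disc $\Phi(u_t(D))$ meets exactly one of $E_+$ and $E_-$. Both alternatives are closed conditions on $t\in S^1$, so all the discs miss the same fiber. Say they miss $E_+$, the other case being identical.

It remains to discard the part outside $D$. Let $D'\subset D$ be a smaller concentric open disc. As $\delta\to0$, the maps $\bar u_t$ become uniformly close to $\pr\circ c$ on $\overline\CC\setminus D'$. Using short geodesics in $\Sigma_\ell$ and a cutoff function, we homotope $(\bar u_t)$ to a loop $(v_t)$ in $\mcD$ with
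\[
 v_t=\bar u_t\quad\text{on }D',\qquad v_t=\pr\circ c\quad\text{outside }D,
\]
and with $v_t$ close to $\pr\circ c$ on the compact annulus $D\setminus D'$. On this annulus, $\phi\circ\pr\circ c$ avoids $\{x=0\}$, hence so does $\phi\circ v_t$ if $\delta$ is small. On $D'$, we have $\phi\circ v_t=\pr\circ\Phi\circ u_t$, which avoids the $\RR$-invariant set $E_+$. So $\phi(v_t(D))$ misses $E_+$ for all $t$.

Since $v_t$ does not depend on $t$ outside $D$, shrinking $\overline\CC$ to $D$ shows that $s[\Gamma]$ is also swept out by the discs $v_t|_D$. Thus $\phi_*s[\Gamma]$ is represented by a sphere in $X_k\setminus E_+$. The map $p_+$ sends this sphere into the contractible set $\CP^1\setminus\{[0:1]\}$. By \eqref{eq_kernel}, $\phi_*s[\Gamma]\in G_k$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition~\ref{main_prop}]
As $\mcC$ is finite, we can choose $\delta>0$ such that Lemma~\ref{lem_bottom} holds for all $c\in\mcC$ and the open sets $U_c=\{u\in\mcM\mid d(u,c)<\delta\}$ are disjoint. By Lemma~\ref{lem_compact}, $K=\mcM'\setminus\bigcup_cU_c$ is compact. Choose a compact subsurface $S\subset\mcM'$ which is a neighborhood of $K\cup\Gamma_+\cup\Gamma_-$ in $\mcM'$. Apart from $\Gamma_+$ and $\Gamma_-$, each boundary circle of $S$ lies in one of the sets $U_c$.

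The component of $S$ containing $\Gamma_+$ is compact and orientable, and it does not contain $\Gamma_-$ by Lemma~\ref{lem_top}. So $\Gamma_+$ is homologous to a (possibly empty) sum of oriented loops in the sets $U_c$. Lemmas~\ref{lem_top} and~\ref{lem_bottom} give $\phi_*\sigma_+\in G_k$. In the same way, $\phi_*\sigma_-\in G_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
Let $\phi\colon\Sigma_\ell\to\Sigma_k$ be a contactomorphism. Complex conjugation is a contactomorphism of $\Sigma_k$ that reverses the coorientation, so we may assume that $\phi$ preserves it. Proposition~\ref{main_prop}, applied to $\phi$ and $\phi^{-1}$, gives $\phi_*G_\ell=G_k$. By Lemma~\ref{lem_index},
\[
 \ZZ_\ell\cong\pi_3(\Sigma_\ell)/G_\ell\cong\pi_3(\Sigma_k)/G_k\cong\ZZ_k,
\]
so $k=\ell$. The second statement follows because every $\Sigma_\ell$ is diffeomorphic to $S^2\times S^3$.
\end{proof}

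\end{document}
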